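\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gh}{\mathfrak{g}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title{Influence Maximization in Ferromagnetic Ising Models\\ at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
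How well can one choose $k$ spins of a ferromagnetic Ising model so that fixing them makes the expected magnetization as large as possible? Submodularity gives a $(1-1/e)$-approximation. Chen and Mossel obtained nearly optimal solutions when the temperature is high, the degrees are bounded, and $k$ is a constant. We go beyond $1-1/e$ on every graph and at every temperature. First, we find a $(1-\eps)$-approximation in time $2^{\poly(k/\eps)}\poly(n)$. Second, we prove that for every budget the greedy algorithm is a $(1-1/e+c)$-approximation, where $c>0$ is an absolute constant. Third, we show that for unrestricted budgets there is no polynomial-time approximation scheme at any fixed temperature, unless $\mathsf{RP}=\mathsf{NP}$. In place of correlation decay we use a structural fact that holds in all zero-field ferromagnets: if the spins of a large set have nearly equal pairwise correlations, then their average is concentrated on two opposite values.
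\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\{\pm1\}^V$, describing for instance the opinions of $n=|V|$ people. Given weights $a_v\ge0$ and a budget $k$, the influence maximization problem is to fix at most $k$ coordinates so as to raise the expected weighted sum as far as possible:
\begin{equation}\label{eq:problem}
\max_{|S|\le k,\ \sigma_S\in\{\pm1\}^S}\ \E\Big[\sum_{v\in V}a_vX_v\ \Big|\ X_S=\sigma_S\Big].
\end{equation}

The corresponding problem for cascade models goes back to Kempe, Kleinberg and Tardos \cite{KKT03}. There the objective is submodular under natural assumptions \cite{KKT03,MR10}, so the greedy algorithm attains the ratio $1-1/e$. Directed cascades contain maximum coverage as a special case. Hence any better constant is $\mathsf{NP}$-hard to attain \cite{Fei98}, and under Gap-ETH it cannot be attained in time $f(k)\poly(n)$ for any $f$ \cite{CGKLL19}. For undirected independent cascades, Khanna and Lucier \cite{KL14} showed that greedy beats $1-1/e$ by a constant and that the problem is APX-hard. For the undirected linear threshold model, greedy has no such advantage \cite{STY20}.

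This paper concerns the Ising model, the standard equilibrium model of correlated opinions. On a graph $G=(V,E)$ with inverse temperature $\beta$ and external field $h$, it gives $\sigma\in\{\pm1\}^V$ a probability proportional to $\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v+h\sum_v\sigma_v)$. We call it a \emph{ferromagnet} if $\beta,h\ge0$, and we allow both parameters to vary over the graph. Bresler, Koehler and Moitra \cite{BKM19} proved that the objective of \eqref{eq:problem} is submodular for ferromagnets, which again gives $1-1/e$. A dynamical variant is studied in \cite{CMMS23}.

Chen and Mossel \cite{CM23} raised the question of improving on $1-1/e$. For bounded degrees, a constant budget, and $|\beta|$ below the tree uniqueness threshold $\beta_c$, they found nearly optimal solutions in linear time. Their method rests on correlation decay, which fails above $\beta_c$. They also proved hardness above $\beta_c$, using the intractability of antiferromagnetic models. For general ferromagnets, the best guarantees we are aware of have remained those of submodular maximization and of exhaustive search in time $n^{k+O(1)}$.

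We improve on both, with no assumption on the graph or the temperature.

\begin{theorem}[Informal version of Theorems \ref{thm:scheme}, \ref{thm:greedy} and \ref{thm:hard}]
Consider problem \eqref{eq:problem} for ferromagnets.
\begin{itemize}
\item A $(1-\eps)$-approximation can be found in time $2^{\poly(k/\eps)}\poly(n)$.
\item For all $k$, greedy is a $(1-1/e+c)$-approximation, where $c>0$ is an absolute constant.
\item For every fixed $\beta>0$ and unrestricted $k$, there is no polynomial-time approximation scheme unless $\mathsf{RP}=\mathsf{NP}$, even on graphs of maximum degree three.
\end{itemize}
\end{theorem}

Thus, for ferromagnets, the existence of an approximation scheme depends on the budget and not on the temperature. Our ratios refer to the objective \eqref{eq:problem}. Chen and Mossel subtract the unconditional mean and measure additive error. That mean vanishes at zero field, where the ferromagnetic phase transition occurs; for nonzero fields we do not claim a ratio for the difference. Their algorithm, unlike ours, also allows parameters of either sign. Our constant $c$ is very small and the degree of $\poly(k/\eps)$ is large, and we have optimized neither.

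The approximation scheme keeps a set of candidate vertices whose size does not depend on $n$, and it selects them using pair correlations alone. Schemes with such running times are known for coverage problems on restricted set systems \cite{BKL12,KSSU26}; here the necessary structure comes from the model. By Ramsey's argument, each discarded vertex belongs to a large set with nearly equal pairwise correlations. We show that the average spin of such a set is essentially two-valued (Proposition \ref{prop:two}), so the set behaves as if it were attached to one hidden spin. The discarded vertex can then be exchanged for a candidate, whatever the rest of the solution is. Proposition \ref{prop:two} is a finite analogue, on arbitrary graphs, of the theorems of Bodineau \cite{Bod06} and Raoufi \cite{Rao20} that invariant Gibbs states on $\mathbb Z^d$ and on amenable transitive graphs are mixtures of two states. See also \cite{Cha23} for boxes in $\mathbb Z^d$. The details are in Section \ref{sec:scheme}.

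The statement about greedy is the Ising counterpart of \cite{KL14}, whose proof is an analysis of bond percolation. Our proof, in Section \ref{sec:greedy}, shows that if the usual analysis were tight, then the optimal seeds and the early greedy seeds would be almost uncorrelated. An inequality of Ding, Song and Sun \cite{DSS23} makes the objective almost concave between two such sets, and the Lee--Yang theorem makes it smooth. Together these force a greedy step with a larger gain. The hardness result is a short reduction, given in Section \ref{sec:hard}.

\section{Preliminaries}

We write $S+u=S\cup\{u\}$ and $S-u=S\setminus\{u\}$. For a set function $F$ we write $F(u)=F(\{u\})$ and $\partial_uF(S)=F(S+u)-F(S)$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\subsection{Ising model}

Given a graph $G=(V,E)$, couplings $\beta_{uv}\ge0$ and fields $h_v$, the Ising distribution is
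\[
\mu(\sigma)\propto\exp\Big(\sum_{uv\in E}\beta_{uv}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Big),\qquad\sigma\in\{\pm1\}^V.
\]
It is a \emph{ferromagnet} if all $h_v\ge0$. We identify pinning $v$ to $\pm1$ with the field $h_v=\pm\infty$, so pinning vertices of a ferromagnet to $+1$ gives a ferromagnet. Every ferromagnet can be sampled approximately in polynomial time \cite{JS93,RW99}. The notation $\poly(n)$ includes a polynomial dependence on the bit length of the numbers $e^{\beta_{uv}}$, $e^{h_v}$ and $a_v$.

\subsection{Correlation inequalities}

In this subsection $\langle\cdot\rangle_h$ and $\Cov_h$ refer to fixed nonnegative couplings and the field $h$.

\begin{lemma}\label{lem:known}
The following hold.
\begin{itemize}
\item \emph{(FKG; see \cite{FV17})} For every $h$, increasing functions have nonnegative covariance. The conditional mean of an increasing function given $X_S$ is increasing in $X_S$.
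\item \emph{(GKS; see \cite{FV17})} Call a polynomial \emph{positive} if its coefficients are nonnegative. Suppose that $\pm1$ spins have density proportional to $e^H$, and that $H,P,Q$ are positive polynomials in the spins. Then $\E P\ge0$ and $\Cov(P,Q)\ge0$. In particular, $\E P$ is nondecreasing in the coefficients of $H$.
\item \emph{(Ginibre \cite{Gin70})} If $X,X'$ are independent samples of a ferromagnet, then for all $u,v,z$,
\[
\E[(X_u-X_u')(X_v-X_v')(X_z+X_z')]\ge0.
\]
\item \emph{(DSS \cite[Theorem 1.1]{DSS23})} If $h\ge0$, $h'$ is arbitrary, and $h,h'$ are not both infinite at any vertex, then $\langle X_v\rangle_{h'+h}-\langle X_v\rangle_{h'-h}\le2\langle X_v\rangle_h$.
\item \emph{(Lee--Yang \cite{LY52})} If $h\ge0$ and $x_1,\dots,x_j\in\mathbb C$ have positive real parts, then for all vertices $v_1,\dots,v_j$, not necessarily distinct, $\langle\prod_i(1+x_iX_{v_i})\rangle_h\ne0$.
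\end{itemize}
\end{lemma}

The last item is the usual circle theorem, since the factor $1+xX_v$ multiplies the fugacity at $v$ by $(1-x)/(1+x)$, which lies in the open unit disc.

We also use the change of variables of Ellis and Monroe \cite{EM75}. For configurations $X^1,\dots,X^4$, put
\begin{align*}
\sA&=\tfrac12(X^1+X^2+X^3+X^4),&\sB&=\tfrac12(X^1+X^2-X^3-X^4),\\
\sC&=\tfrac12(X^1-X^2+X^3-X^4),&\sD&=\tfrac12(-X^1+X^2+X^3-X^4).
\end{align*}
This map is orthogonal at each vertex. If $X^1_vX^2_vX^3_vX^4_v=1$, then one of $\sA_v,\sB_v,\sC_v,\sD_v$ is $\pm2$ and the others vanish; let $\omega_v\in\{1,2,3,4\}$ record which one. Otherwise all four are $\pm1$ and $\sD_v=\sA_v\sB_v\sC_v$; let $\omega_v=0$. Part (b) below is the classical inequality of \cite{GHS70,Leb74}, and we refer to it as GHS.

\begin{lemma}\label{lem:four}
Let $|h'_v|\le h_v$ for all $v$, and let $X^1,\dots,X^4$ be independent with fields $h,h,h',h'$.
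\begin{enumerate}[(a)]
\item If $P,Q$ are positive polynomials in the variables $\sA_v,\sB_v,\sC_v,\sD_v$, then $\E[P\mid\omega]\ge0$ and $\Cov(P,Q\mid\omega)\ge0$.
\item $\Cov_h(X_u,X_v)\le\Cov_{h'}(X_u,X_v)$ for all $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may take the fields finite. Given $\omega$, a vertex is described by one free sign if $\omega_v\ne0$, and by three free signs if $\omega_v=0$. Each of its four variables is a nonnegative multiple of a product of these signs. The joint density is proportional to the exponential of
\[
\sum_{uv}\beta_{uv}(\sA_u\sA_v+\sB_u\sB_v+\sC_u\sC_v+\sD_u\sD_v)+\sum_v\big((h_v+h_v')\sA_v+(h_v-h'_v)\sB_v\big).
\]
So (a) is GKS for the signs. For (b), note that $X^3-X^4=\sC+\sD$ and $X^1-X^2=\sC-\sD$. Hence the right side minus the left side equals $\E[\sC_u\sD_v+\sD_u\sC_v]\ge0$.
\end{proof}

\subsection{Influence maximization}

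Fix a ferromagnet and weights $a_v\ge0$, not all zero, and let $Y=\sum_va_vX_v$. By FKG it is always best to pin to $+1$. Thus \eqref{eq:problem} is the problem of attaining
\[
\OPT=\max_{|S|\le k}M(S),\qquad\text{where }M(S)=\E[Y\mid X_S=+]\text{ and }1\le k\le n.
\]

It is convenient to remove the fields. Add a vertex $\gh$ of weight zero, join it to each $v$ with coupling $h_v$, and set all fields to zero. \emph{From now on $\E$ refers to a zero-field ferromagnet}, and $\E_S$, $\Cov_S$, $\Pr_S$ refer to this model conditioned on $X_S=+$. Put
\[
F(S)=\E_SY,\qquad m_u(S)=\E_SX_u,\qquad\tau_{uv}=\E[X_uX_v].
\]
Then $M(S)=F(S+\gh)$. Pinning $u$ reweights the distribution by $1+X_u$, so
\begin{equation}\label{eq:pin}
F(S+u)=\frac{F(S)+\E_S[YX_u]}{1+m_u(S)},\qquad\partial_uF(S)=\frac{\Cov_S(Y,X_u)}{1+m_u(S)}.
\end{equation}
In particular $F(u)=\E[YX_u]$. By FKG and GHS, $F$ is monotone and submodular, as shown in \cite{BKM19}. Taking $Y=X_u$ in this statement gives
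\begin{equation}\label{eq:msub}
m_u(B\cup S)\le m_u(B)+\sum_{v\in S}\Cov_B(X_u,X_v).
\end{equation}
FKG and the symmetry $X\mapsto-X$ give
\begin{equation}\label{eq:range}
\big|\E[Y\mid X_S=\sigma]\big|\le F(S)\qquad\text{for all }\sigma\in\{\pm1\}^S.
\end{equation}

Both algorithmic results use the next lemma, which moves weight from $Y$ onto a given set of seeds. It is similar in spirit to the percolation inequalities proposed by Kozma and Nitzan \cite{KN24}.

\begin{lemma}\label{lem:compare}
Let $B,S$ be disjoint and let $\ell_u=\partial_uF(B\cup S-u)$ for $u\in S$. For every increasing $\phi$,
\[
\Cov_B(Y,\phi)\ge\sum_{u\in S}\ell_u\Cov_B(X_u,\phi).
\]
\end{lemma}

\begin{proof}
Let $y(X_S)=\E_B[Y\mid X_S]$. Fix $u\in S$ and a pinning $\sigma$ of $S-u$. By Lemma \ref{lem:four}(b) and \eqref{eq:pin},
\[
\frac{y(\sigma,+)-y(\sigma,-)}2=\frac{\Cov_B(Y,X_u\mid\sigma)}{\Var_B(X_u\mid\sigma)}\ge\Cov_{B\cup S-u}(Y,X_u)\ge\ell_u.
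\]
Hence $y'(X_S)=y(X_S)-\sum_u\ell_uX_u$ is increasing. The difference between the two sides of the claim is
\[
\E_B\Cov_B(Y,\phi\mid X_S)+\Cov_B\big(y'(X_S),\E_B[\phi\mid X_S]\big),
\]
and both terms are nonnegative by FKG.
\end{proof}

\subsection{Main results}

\begin{theorem}[Approximation Scheme]\label{thm:scheme}
There is a randomized algorithm that, given a ferromagnet, nonnegative weights, a budget $k$ and $\eps\in(0,1/2]$, runs in time $2^{(k/\eps)^{O(1)}}\poly(n)$ and with probability at least $3/4$ returns a set $S$ with $|S|\le k$ and $M(S)\ge(1-\eps)\OPT$.
\end{theorem}

\begin{theorem}[Greedy Algorithm]\label{thm:greedy}
There is an absolute constant $c>0$ such that the following holds for all ferromagnets, nonnegative weights and budgets $k$. Let $S_0=\emptyset$, and let $S_{t+1}$ be obtained from $S_t$ by adding a vertex whose gain is at least $\max_u\partial_uM(S_t)-c\,\OPT/k$. Then $M(S_k)\ge(1-1/e+c)\OPT$.
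\end{theorem}

Since $|Y|\le n\|a\|_\infty$ and $\OPT\ge\|a\|_\infty$, such a sequence can be found in polynomial time by sampling.

\begin{theorem}[Hardness Result]\label{thm:hard}
For every $\beta>0$ there is $\eps>0$ such that, unless $\mathsf{RP}=\mathsf{NP}$, no randomized polynomial-time algorithm finds a $(1-\eps)$-approximation when $k$ is part of the input. This holds for maximum degree three, all couplings equal to $\beta$, zero field, and weights in $\{0,1\}$.
\end{theorem}

\section{Algorithmic Result for Bounded Budgets}\label{sec:scheme}

We prove Theorem \ref{thm:scheme} by reducing the vertex set to a small set of candidates. The reduction looks for sets of the following kind.

\begin{definition}[Homogeneous Set]
Let $r\in[0,1]$ and $\delta>0$. A set $U$ is \emph{$(r,\delta)$-homogeneous} if $|\tau_{uv}-r|\le\delta$ for all distinct $u,v\in U$.
\end{definition}

We need two propositions, both valid for every zero-field ferromagnet. The first describes the average spin of a homogeneous set.

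\begin{proposition}\label{prop:two}
Let $U$ be $(r,\delta)$-homogeneous with $|U|\ge1/\delta$, and let $Z=\frac1{|U|}\sum_{u\in U}X_u$. Then
\[
\E|Z^2-r|=O(\delta^{1/28}).
\]
\end{proposition}

The second, which relies on the first, says that the least influential member of a large homogeneous set can be replaced.

\begin{proposition}\label{prop:exchange}
There is an absolute constant $C_0$ with the following property. Let $k\ge1$ and $0<\eta\le1/2$. Let $L\ge(k/\eta)^{C_0}$ be an integer, and put $\delta=1/L$ and $\lambda=\max_vF(v)$. Suppose that $|U|=L$, $o\notin U$, the set $U+o$ is $(r,\delta)$-homogeneous, and $F(u)\ge F(o)-\delta\lambda$ for all $u\in U$. Then every $T$ with $|T|\le k$ satisfies
\[
\max_{u\in U}F(T+u)\ge F(T+o)-\eta\lambda.
\]
\end{proposition}

In the algorithm we set $\eta=\eps/(2k)$, $L=\lceil(k/\eta)^{C_0}\rceil$, $\delta=1/L$ and $D=L(L+1)$.

\medskip
\noindent\textbf{Outline of the Algorithm}
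\begin{enumerate}[Step 1.]
\item By sampling the zero-field model on $V+\gh$, give each pair $u,v\in V$ a color $\chi(u,v)\in\{0,\delta,2\delta,\dots,1\}$ within $\delta$ of $\tau_{uv}$. Estimate each $F(v)$ within $\delta\|a\|_\infty/2$.
\item Build a rooted tree by processing $V$ in decreasing order of these estimates. The first vertex is the root. Each later vertex $v$ walks down from the root, leaving a node $u$ along the child edge labelled $\chi(u,v)$. If the walk visits $D$ nodes, discard $v$. Otherwise it stops at a node $u$ with no such edge, and $v$ becomes a child of $u$ by an edge labelled $\chi(u,v)$.
\item Let $R$ be the vertex set of the tree. Estimate $M(S)$ within $\eps\|a\|_\infty/4$ for every $S\subseteq R$ with $|S|\le k$, and output the set with the largest estimate.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
Each node has at most $L+1$ children, so $|R|\le(L+1)^D$ and Step 3 examines $2^{(k/\eps)^{O(1)}}$ sets. By Hoeffding's inequality, within the stated time all estimates can be made simultaneously correct with probability at least $3/4$. Assume that they are. With $\lambda=\max_{v\in V+\gh}F(v)$, we have $\|a\|_\infty\le\lambda\le\OPT$.

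Suppose $o$ is discarded after visiting $u_1,\dots,u_D$. By construction, $\chi(u_i,u_j)=\chi(u_i,o)$ for $i<j$. Some color $r$ equals $\chi(u_i,o)$ for $L$ indices $i$; let $U\subseteq R$ consist of these $u_i$. Then $U+o$ is $(r,\delta)$-homogeneous. Each $u\in U$ was processed before $o$, so $F(u)\ge F(o)-\delta\lambda$.

Now start with an optimal set $S$. While it contains some $o\notin R$, apply Proposition \ref{prop:exchange} with $T=S-o+\gh$, and replace $o$ by a vertex of $R$. At most $k$ replacements occur, and together they lose at most $k\eta\lambda\le\eps\OPT/2$. The errors in Step 3 lose at most another $\eps\OPT/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}

Take four independent copies of the model, and let $Z_1,\dots,Z_4$ be their values of $Z$. Let $\bar\sA,\bar\sB,\bar\sC,\bar\sD$ be the averages over $U$ of the Ellis--Monroe variables. Define two positive polynomials in these variables:
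\[
q=16\,\bar\sA\bar\sB\bar\sC\bar\sD,\qquad p=\bar\sA^2+\bar\sB^2+\bar\sC^2+\bar\sD^2=Z_1^2+Z_2^2+Z_3^2+Z_4^2.
\]
Lemma \ref{lem:four} says that $q$ is nonnegative on average given $\omega$. We show that $\omega$ almost determines $q$, so that $q$ is almost nonnegative pointwise.

\begin{lemma}\label{lem:q}
$\E[\min(q,0)^2]=O(\delta)$.
\end{lemma}

\begin{proof}
Put $s=Z_1^2+Z_2^2-Z_3^2-Z_4^2$ and $w=2(Z_1Z_2-Z_3Z_4)$. Then $4\bar\sA\bar\sB=w+s$ and $4\bar\sC\bar\sD=w-s$. So $q+p^2=w^2+4(Z_1^2+Z_2^2)(Z_3^2+Z_4^2)$, which rearranges to
\begin{equation}\label{eq:identity}
\begin{split}
q+p^2={}&4\big[(Z_1Z_2+Z_3Z_4)^2+(Z_1Z_3+Z_2Z_4)^2+(Z_1Z_4+Z_2Z_3)^2\big]\\
&-32Z_1Z_2Z_3Z_4.
\end{split}
\end{equation}

For any fixed $y\in[-1,1]^U$ with average $\bar y$, homogeneity gives
\[
\E\Big(\frac1{|U|}\sum_uy_uX_u-\bar yZ\Big)^2=\frac1{|U|^2}\sum_{u,v}(y_u-\bar y)(y_v-\bar y)(\tau_{uv}-r)\le\delta+\frac1{|U|}\le2\delta.
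\]
For $I\subseteq\{1,2,3,4\}$ let $Q_I=\frac1{|U|}\sum_u\prod_{i\in I}X^i_u$. Apply the last bound to one copy at a time, with $y$ the product of the remaining copies. This gives $\|Q_I-\prod_{i\in I}Z_i\|_2=O(\sqrt\delta)$. By \eqref{eq:identity}, $q+p^2$ is therefore within $O(\sqrt\delta)$ in $L^2$ of
\[
4\big[(Q_{12}+Q_{34})^2+(Q_{13}+Q_{24})^2+(Q_{14}+Q_{23})^2\big]-32Q_{1234}.
\]
This quantity is a function of $\omega$. Indeed, if $\omega_u\ne0$, then $\omega_u$ determines the four spins at $u$ up to a common sign. If $\omega_u=0$, then their product is $-1$, and $X^1_uX^2_u+X^3_uX^4_u$ and its two analogues vanish. Hence $\E\Var(q+p^2\mid\omega)=O(\delta)$.

By Lemma \ref{lem:four}(a), $\Cov(q,p^2\mid\omega)\ge0$, so $\Var(q\mid\omega)\le\Var(q+p^2\mid\omega)$. The same lemma gives $\E[q\mid\omega]\ge0$, so $\min(q,0)^2\le(q-\E[q\mid\omega])^2$. Taking expectations proves the claim.
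\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
As a function of $(Z_1,\dots,Z_4)\in[-1,1]^4$, $q$ is $O(1)$-Lipschitz, and
\[
q(x,y,y,y)=-(x+3y)(x-y)^3\le-(x-y)^4\qquad\text{for }x\ge y\ge0.
\]
Let $\gamma\in(0,1)$. Divide $[0,1]$ into $N=\lceil C_1\gamma^{-4}\rceil$ equal intervals, where $C_1$ is a large absolute constant. Call an interval heavy if it contains $|Z|$ with probability at least $\gamma/N$.

Suppose there are points $x,y$ in heavy intervals with $x-y\ge\gamma$. Since $Z$ is symmetric, with probability at least $(\gamma/2N)^4=\Omega(\gamma^{20})$ the variable $Z_1$ lies in the interval of $x$ and $Z_2,Z_3,Z_4$ lie in the interval of $y$. On this event $q\le-\gamma^4/2$. Lemma \ref{lem:q} then gives $\gamma^{28}=O(\delta)$.

Take $\gamma$ to be a sufficiently large constant times $\delta^{1/28}$; if this is at least $1$, the claim is trivial. Then no such $x,y$ exist. So $|Z|$ lies in a fixed interval of length $\gamma$ with probability at least $1-\gamma$, and $\E|Z^2-\E Z^2|=O(\gamma)$. Finally, $|\E Z^2-r|\le2\delta$.
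\end{proof}

\subsection{Proof of Proposition \ref{prop:exchange}}

Scale the weights so that $\lambda=1$. Let $Z$ be the average spin of $U$, and put $\rho=\sqrt r$. When $\rho$ is small, some vertex of $U$ is almost independent of $T$.

\begin{lemma}\label{lem:small}
Proposition \ref{prop:exchange} holds if $\rho\le\eta/(8k^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:msub}, the average of $m_u(T)$ over $u\in U$ is at most $\sum_{v\in T}\E[X_vZ]\le k\sqrt{r+2\delta}\le\eta/(4k)$. Choose $u$ with $m_u(T)\le\eta/(4k)$. GKS gives $\E_T[YX_u]\ge F(u)$. By \eqref{eq:pin}, submodularity, and the bound $F(T)+F(u)\le k+1$,
\[
F(T+u)\ge\frac{F(T)+F(u)}{1+m_u(T)}\ge F(T)+F(u)-\frac\eta2\ge F(T+o)-\delta-\frac\eta2.\qedhere
\]
\end{proof}

For the rest of the section, assume $\rho>\eta/(8k^2)$. Call a quantity \emph{negligible} if its absolute value is at most $\delta^{c'}$ for an absolute constant $c'>0$ whenever $C_0$ is large enough. Write $x\approx y$ if $x-y$ is negligible. Since $2\le k/\eta\le\delta^{-1/C_0}$, a negligible quantity stays negligible after multiplication by a fixed polynomial in $k$, $1/\eta$, $1/\rho$ and $\log(1/\delta)$. We use this a bounded number of times and choose $C_0$ last.

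The following two parameters are bounded by such polynomials:
\[
t=\frac{\log(1/\delta)}{200\rho},\qquad K=k+1+F(U).
\]
To see this for $K$, apply Lemma \ref{lem:compare} with $B=\emptyset$, $\phi=X_o$ and any nonempty $P\subseteq U$. It gives $1\ge F(o)\ge(r-\delta)\sum_{u\in P}\partial_uF(P-u)$. So some vertex can be removed from $P$ at a loss of at most $1/((r-\delta)|P|)$. Removing the vertices of $U$ one by one yields $F(U)\le(1+\log L)/(r-\delta)$.

Next we show that the concentration of $|Z|$ survives pinning and exponential tilting.

\begin{lemma}\label{lem:tilt}
If $|S|\le k+1$, then $\E_S\big||Z|-\rho\big|\approx0$ and $\E_S\big|\frac{\cosh(tZ)}{\cosh(t\rho)}-1\big|\approx0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:two}, $\eps_0:=\E||Z|-\rho|=O(\delta^{1/28}/\rho)$. Let $\Lambda(s)=\log\E e^{sZ}=\log\E\cosh(sZ)$. On $[0,\infty)$ the derivative $\Lambda'$ is nondecreasing, vanishes at $0$, and is concave by GHS. Hence $\Lambda(2s)\le4\Lambda(s)$.

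We have $\cosh(sZ)\le\cosh(s\rho)+s(|Z|-\rho)_+\sinh(s|Z|)$ and $\sinh^2x\le\cosh2x$. So Cauchy--Schwarz gives
\[
e^{\Lambda(s)}\le\cosh(s\rho)+s\sqrt{\eps_0}\,e^{2\Lambda(s)}.
\]
Thus $x(s)=e^{\Lambda(s)}/\cosh(s\rho)$ satisfies $x\le1+bx^2$ on $[0,2t]$, where $b=2t\sqrt{\eps_0}\,\delta^{-1/100}$ is negligible. Since $x(0)=1$ and $x$ cannot take the value $2$, continuity gives $x\le1+4b$ on this interval. Jensen's inequality gives $x(s)\ge e^{-s\eps_0}$. Therefore $\Lambda(s)\approx s\rho-\log2$ for $s\in[t,2t]$.

As $t\ge3$, the mean value theorem gives $s_1\in[t,t+1]$ and $s_2\in[t+2,t+3]$ with $\Lambda'(s_1)\approx\Lambda'(s_2)\approx\rho$. By monotonicity up to $s_2$ and concavity beyond it,
\[
\Lambda'(s)\le\rho+\eps_1(1+s)\qquad\text{for all }s\ge0,
\]
where $\eps_1=\delta^{c'}$ for an absolute $c'>0$. Chernoff's bound shows that the event $\mathcal E=\{|Z|>\rho+\eps_1+\eps_1^{1/4}\}$ has probability at most $2\exp(-\eps_1^{-1/2}/2)$. By FKG, $\Pr(X_S=+)\ge2^{-k-1}$. Hence $e^t\Pr_S(\mathcal E)$ is negligible.

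In particular $\E_S(Z^2-r)_+\approx0$. GKS gives $\E_SZ^2\ge\E Z^2\ge r-2\delta$, so $\E_S|Z^2-r|\approx0$. This proves the first claim. For the second, use
\[
\Big|\frac{\cosh(tZ)}{\cosh(t\rho)}-1\Big|\le t\,\big||Z|-\rho\big|\,e^{t(|Z|-\rho)_+},
\]
where the last factor is at most $2$ outside $\mathcal E$ and at most $e^t$ on $\mathcal E$.
\end{proof}

We can now turn the sign of $Z$ into an actual spin. Add a vertex $z$ of weight zero, joined to each $u\in U$ with coupling $t/L$. Tildes refer to the resulting zero-field ferromagnet, which is used only in the analysis.

\begin{lemma}\label{lem:hidden}
Let $S$ be a set of at most $k+1$ old vertices. Then:
\begin{enumerate}[(a)]
\item $\tilde F(S)\approx F(S)$, $\ \tilde F(S+z)\le K$, and $\tilde\E_S|Z-\rho X_z|\approx0$;
\item $\tilde\tau_{uz}\approx\rho$ for all $u\in U+o$;
\item $\partial_o\tilde F(\{z\})\approx0$.
\end{enumerate}
\end{lemma}

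\begin{proof}
(a) The law of the old spins under $\tilde\Pr_S$ has density $\cosh(tZ)/\E_S\cosh(tZ)$ with respect to $\Pr_S$. By Lemma \ref{lem:tilt}, the two laws are at negligible total variation distance. Given $X_U$, the old spins are independent of $X_z$ and have the same law in both models. Also, $|\E_S[Y\mid X_U]|\le F(S\cup U)\le K$ by \eqref{eq:range}. This gives the first two claims. Given the old spins, $X_z$ disagrees with the sign of $Z$ with probability at most $e^{-2t|Z|}$. This is negligible when $|Z|\ge\rho/2$, so Lemma \ref{lem:tilt} gives the third claim.

(b) Using (a) with $S=\emptyset$ and homogeneity, $\rho\,\tilde\tau_{uz}\approx\tilde\E[X_uZ]\approx\E[X_uZ]\approx\rho^2$.

(c) Conditioning on $X_U$ as in (a) gives $\E[YZ]\approx\tilde\E[YZ]\approx\rho\,\tilde\E[YX_z]=\rho\tilde F(z)$. By hypothesis $F(o)\le\E[YZ]+\delta$. So $\tilde F(o)$ exceeds $\tilde\tau_{oz}\tilde F(z)$ by at most a negligible amount. By \eqref{eq:pin} and spin-flip symmetry,
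\[
0\le\partial_o\tilde F(\{z\})=\frac{\tilde F(o)-\tilde\tau_{oz}\tilde F(z)}{1+\tilde\tau_{oz}}.\qedhere
\]
\end{proof}

The last lemma compares the gain of a vertex $v$ with the gain it would have if it acted on everything else only through $z$.

\begin{lemma}\label{lem:through}
In any zero-field ferromagnet, let $z\notin T$ and suppose $F(T+z+v)\le K$. Define
\[
J(x)=\frac{x\,\Cov_T(Y,X_z)}{1+x\,m_z(T)}.
\]
Then $J$ is $K$-Lipschitz on $[0,1]$, and
\[
-K\big(m_v(T)-\tau_{vz}m_z(T)\big)\ \le\ \partial_vF(T)-J(\tau_{vz})\ \le\ 3\sqrt{K\,\partial_vF(\{z\})}.
\]
\end{lemma}

\begin{proof}
By FKG and \eqref{eq:range}, $0\le\Cov_T(Y,X_z)\le K$, which gives the Lipschitz bound. Write $\tau=\tau_{vz}$. Since $X_v=(X_vX_z)X_z$, GKS gives $m_v(T)\ge\tau m_z(T)$ and $\E_T[YX_v]\ge\tau\E_T[YX_z]$. By \eqref{eq:pin},
\[
F(T+v)\big(1+m_v(T)\big)\ge F(T)+\tau\E_T[YX_z]=\big(F(T)+J(\tau)\big)\big(1+\tau m_z(T)\big).
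\]
The lower bound follows because $F(T+v)\le K$.

For the upper bound, put $p_\pm=\Pr_T(X_z=\pm)$ and $C_\pm=\Cov_T(Y,X_v\mid X_z=\pm)$. Conditioning on $X_z$ gives
\[
\Cov_T(Y,X_v)=I\cdot\Cov_T(Y,X_z)+p_+C_++p_-C_-,
\]
where $I=\frac12(\E_T[X_v\mid X_z=+]-\E_T[X_v\mid X_z=-])$. DSS, with $h'$ the pinning of $T$ and $h$ the pinning of $z$, gives $I\le\tau$. So after division by $1+m_v(T)$ the first term is at most $J(\tau)$.

Ginibre's inequality, summed against the weights, says that $p_-^2C_-\le p_+^2C_+$. By GHS and \eqref{eq:pin}, $C_+\le\Cov_{\{z\}}(Y,X_v)\le2\partial_vF(\{z\})$. By FKG and \eqref{eq:range}, $0\le C_\pm\le K$. Hence each of $p_\pm C_\pm$ is at most $\sqrt{2K\partial_vF(\{z\})}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exchange}]
By Lemma \ref{lem:small} we may assume $\rho>\eta/(8k^2)$. Apply Lemma \ref{lem:through} in the enlarged model, with the estimates of Lemma \ref{lem:hidden}. For $v=o$, it shows that $\partial_o\tilde F(T)$ is at most $J(\rho)$ plus a negligible term. Also,
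\[
\frac1L\sum_{u\in U}\big(\tilde m_u(T)-\tilde\tau_{uz}\tilde m_z(T)\big)\approx\tilde\E_T[Z-\rho X_z]\approx0.
\]
So the average of $\partial_u\tilde F(T)$ over $u\in U$ is at least $J(\rho)$ minus a negligible term. By Lemma \ref{lem:hidden}(a), $F(T+o)$ exceeds $\max_{u\in U}F(T+u)$ by at most a negligible amount. This is at most $\eta$ when $C_0$ is large.
\end{proof}

\section{Algorithmic Result for Arbitrary Budgets}\label{sec:greedy}

Scale the weights so that $\OPT=k$. If the usual analysis of greedy were tight, the best available gain would fall from $1$ to about $1-\theta$ during the first $\theta k$ steps. We prove Theorem \ref{thm:greedy} by showing that a ferromagnet cannot behave in this way.

\begin{proposition}\label{prop:gain}
Let $\theta>0$ be smaller than a suitable absolute constant. In a zero-field ferromagnet, let $W$ and $O$ be disjoint from $B$, and suppose that
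\begin{enumerate}[(i)]
\item $F(B)\le\theta^3k$, and $\partial_uF(B)\le1+\theta^3$ for all $u$;
\item $|W|\le\theta k$ and $F(B\cup W)\ge(\theta-\theta^2)k$;
\item $|O|\le k$ and $F(B\cup O)\ge k$.
\end{enumerate}
Then $\max_u\partial_uF(B\cup W)\ge1-O(\theta^{5/4}\log(1/\theta))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:greedy}]
Let $\theta$ be a small absolute constant and $c=\theta^8$. Put $d_t=k-M(S_t)$ and $s_t=\max_u\partial_uM(S_t)-d_t/k$. By submodularity $s_t\ge0$, and
\[
d_0\le k,\qquad d_{t+1}\le(1-1/k)d_t-s_t+c.
\]
Suppose that $d_k>(1/e-c)k$. Iterating the recursion from $0$ to $t$ and from $t$ to $k$ gives
\[
e^{-t/k}-6c\le d_t/k\le e^{-t/k}+c.
\]
Iterating it from $0$ to $k$, and using $(1-1/k)^{k-1}\ge1/e$ and $(1-1/k)^k\le e^{-1-1/(2k)}$, gives $\sum_{t<k}s_t\le6ck$ and $k=\Omega(1/c)$.

Hence there are times $t_0\in[0,\theta^4k]$ and $t_1\in[(\theta-\theta^4)k,\theta k]$ with $s_{t_0},s_{t_1}=O(\theta^4)$. Take $B=S_{t_0}+\gh$ and $W=S_{t_1}\setminus S_{t_0}$, and let $O$ be an optimal set with the vertices of $B$ removed. Then (i)--(iii) hold. However,
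\[
\max_u\partial_uF(B\cup W)=d_{t_1}/k+s_{t_1}\le1-\theta+O(\theta^2).
\]
For small $\theta$ this contradicts Proposition \ref{prop:gain}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gain}}

Put $\lambda=1+\theta^3$. Call a set $S$ disjoint from $B$ \emph{$\zeta$-tight} if $\partial_uF(B\cup S-u)\ge1-\zeta$ for all $u\in S$. By submodularity, subsets of such a set are $\zeta$-tight, and $F(B\cup S)\ge(1-\zeta)|S|$. We measure how far the spins of $S$ are from being unbiased and independent, given a pinned set $A$, by
\[
\Gamma_A(S)=\sum_{u\in S}m_u(A)+\sum_{u,v\in S:\ u\ne v}\Cov_A(X_u,X_v).
\]

\begin{lemma}\label{lem:clean}
There are $W'\subseteq W$ and a $\theta^{3/2}$-tight set $O'\subseteq O\setminus W$ with $|O'|\ge k/2$ such that $B'=B\cup(W\setminus W')$ satisfies
\[
F(B')=O(\theta^{3/2}k),\qquad\sum_{w\in W'}m_w(B')=O(\theta^{3/2}k),\qquad\Gamma_{B'}(W'\cup O')=O(\theta^{5/4}k).
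\]
\end{lemma}

\begin{proof}
\emph{Tight subsets.} Given $S$ and $\zeta$, let $S'\subseteq S$ maximize $F(B\cup S')-(1-\zeta)|S'|$. Then $S'$ is $\zeta$-tight, and (i) gives
\[
\theta^3k+(\zeta+\theta^3)|S'|\ge F(B\cup S)-(1-\zeta)|S|.
\]
For $S=W$ and $\zeta=\theta^{1/2}$ this yields $W'$ with $|W'|\ge\theta k-O(\theta^{3/2}k)$. Hence $F(B')\le F(B)+\lambda|W\setminus W'|=O(\theta^{3/2}k)$. For $S=O$ and $\zeta=\theta^{3/2}$ it yields $O_1$ with $|O_1|\ge(1-2\theta^{3/2})k$.

\emph{Correlations within a tight set.} Let $S$ be $\zeta$-tight with $\zeta\le1/2$. Apply Lemma \ref{lem:compare} with no pinned set and $\phi=\mathbf 1\{X_A=+\}$, and then with pinned set $B$ and $\phi=X_v$. For every set $A$ and vertex $v$ we get
\begin{equation}\label{eq:tight}
\sum_{u\in S}m_u(A)\le2F(A),\qquad\sum_{u\in S}\Cov_B(X_u,X_v)\le\frac{\lambda(1+m_v(B))}{1-\zeta}.
\end{equation}
Sum the second bound over $v\in S$ and subtract the variances $1-m_v(B)^2$. For both $S=W'$ and $S=O_1$, this gives
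\begin{equation}\label{eq:within}
\Gamma_B(S)=O(\zeta|S|+\theta^3k)=O(\theta^{3/2}k).
\end{equation}

\emph{Correlations between the two sets.} Put $x_o=\sum_{w\in W'}\Cov_B(X_o,X_w)$. By \eqref{eq:tight}, $\sum_{o\in O_1}x_o\le3\theta k$. Let $O'=\{o\in O_1\setminus W:x_o\le\sqrt\theta\}$. Then $|O'|\ge(1-O(\sqrt\theta))k\ge k/2$.

For $o\in O'$ let $\phi_o=\E_B[X_o\mid X_{W'}]$. By \eqref{eq:range} and \eqref{eq:msub}, $|\phi_o|\le m_o(B\cup W')\le m_o(B)+x_o$. Thus
\[
\sum_{o\in O'}\Var_B(\phi_o)\le2\sum_{o\in O'}m_o(B)+2\sqrt\theta\sum_{o\in O'}x_o=O(\theta^{3/2}k).
\]
FKG, applied conditionally on $X_{W'}$, gives $\Cov_B(\phi_o,\phi_{o'})\le\Cov_B(X_o,X_{o'})$. By \eqref{eq:within} we conclude that $\Var_B(\sum_{o\in O'}\phi_o)=O(\theta^{3/2}k)$, and also that $\Var_B(\sum_{w\in W'}X_w)=O(\theta k)$. By Cauchy--Schwarz,
\[
\sum_{o\in O'}x_o=\Cov_B\Big(\sum_{o\in O'}\phi_o,\sum_{w\in W'}X_w\Big)=O(\theta^{5/4}k).
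\]

Finally, passing from $B$ to $B'$ can only decrease covariances, by GHS. The first bound in \eqref{eq:tight} gives $\sum_{u\in W'\cup O'}m_u(B')\le4F(B')$.
\end{proof}

Let $W'_x$ and $O'_y$ be random subsets of $W'$ and $O'$ that keep each element independently, with probability $x$ and $y$ respectively. Let $f(x,y)$ be the expectation of $F(B'\cup W'_x\cup O'_y)$, and write $\Gamma=\Gamma_{B'}(W'\cup O')$. We show that $f$ is almost concave on the segment from $(1,0)$ to $(0,1)$.

\begin{lemma}\label{lem:concave}
Let $\mathsf H(y)=-y\log y-(1-y)\log(1-y)$. For $y\in[0,1]$,
\[
f(1-y,y)\ge(1-y)f(1,0)+yf(0,1)-3\lambda\Gamma\,\mathsf H(y).
\]
\end{lemma}

\begin{proof}
Fix $R\supseteq B'$. Put $\bar Y=Y-F(R)$ and $\xi_u=(X_u-m_u(R))/(1+m_u(R))$. Pinning $u$ reweights $\Pr_R$ by $1+\xi_u$. So $\partial_uF(R)=\E_R[\bar Y\xi_u]$, and for $u\ne v$,
\[
F(R+u+v)-F(R)=\frac{\partial_uF(R)+\partial_vF(R)+\E_R[\bar Y\xi_u\xi_v]}{1+\E_R[\xi_u\xi_v]}.
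\]
The left side lies in $[0,2\lambda]$, and $0\le\E_R[\xi_u\xi_v]\le\Cov_{B'}(X_u,X_v)$. Therefore
\[
\big|\partial_u\partial_vF(R)-\E_R[\bar Y\xi_u\xi_v]\big|\le2\lambda\Cov_{B'}(X_u,X_v).
\]
Since $X_u^2=1$, we also have $\E_R[\bar Y\xi_u^2]=-2m_u(R)\partial_uF(R)/(1+m_u(R))\ge-2\lambda m_u(R)$.

By spin-flip symmetry, DSS reads $\langle Y\rangle_{h+h'}+\langle Y\rangle_{h-h'}\le2\langle Y\rangle_h$. Let $h$ be the pinning of $R$, and expand to second order in $h'$. This gives $\E_R[\bar Y(\sum_ub_u\xi_u)^2]\le0$ for all real $b_u$, of either sign. Combining these facts,
\begin{equation}\label{eq:hessian}
\sum_{u\ne v}b_ub_v\,\partial_u\partial_vF(R)\le2\lambda\sum_ub_u^2m_u(R)+2\lambda\sum_{u\ne v}|b_ub_v|\Cov_{B'}(X_u,X_v).
\end{equation}

Now let $0<y<1$ and $R=B'\cup W'_{1-y}\cup O'_y$. Take $b_u=-\mathbf 1\{u\notin R\}/y$ on $W'$, take $b_u=\mathbf 1\{u\notin R\}/(1-y)$ on $O'$, and take $b_u=0$ elsewhere. The expectation of $F(R)$ is multilinear in the inclusion probabilities, so the left side of \eqref{eq:hessian} has mean $\frac{d^2}{dy^2}f(1-y,y)$. For distinct $u,v\in W'\cup O'$, the mean of $|b_ub_v|$ is $1$, and the mean of $b_u^2$ is at most $1/(y(1-y))$. When $u\notin R$, \eqref{eq:msub} bounds $m_u(R)$ by
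\[
m_u(B')+\sum_{v\in W'\cup O'-u}\Cov_{B'}(X_u,X_v),
\]
and these bounds sum to $\Gamma$. Hence
\[
\frac{d^2}{dy^2}f(1-y,y)\le\frac{3\lambda\Gamma}{y(1-y)}=-3\lambda\Gamma\,\mathsf H''(y).
\]
So $f(1-y,y)+3\lambda\Gamma\,\mathsf H(y)$ is concave, and the claim follows.
\end{proof}

It remains to restore the seeds of $W'$ that were dropped. Concavity alone would allow these last seeds to contribute nothing. The Lee--Yang theorem excludes such an abrupt saturation.

\begin{lemma}\label{lem:smooth}
For $y=\theta^2$ we have $f(1,y)-f(1-y,y)\ge(1-O(\theta^{1/4}))\,y\,\theta k$.
\end{lemma}

\begin{proof}
Let $\Pi_x=\prod_{w\in W'}(1+xX_w)$, and let $\Psi(x)$ be the mean of $\E_A[Y\Pi_x]/\E_A[\Pi_x]$ over the random set $A=B'\cup O'_y$. For $x\in[0,1]$ each factor of $\Pi_x$ is a nonnegative field. By Lemma \ref{lem:clean} and (ii),
\[
\Psi(0)=f(0,y)\le F(B')+\lambda yk=O(\theta^{3/2}k),\qquad\Psi(1)=f(1,y)\ge(\theta-\theta^2)k.
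\]

Consider a ferromagnet in which $X_w$ has mean $m$. Inserting the factor $1+xX_w$ raises the mean of $Y$ by $\frac{x}{1+xm}\Cov(Y,X_w)$. This is at least $\frac x{1+m}\Cov(Y,X_w)$, the expected gain from pinning $w$ with probability $x$. Replacing the factors by random pinnings one at a time shows that $\Psi(x)\ge f(x,y)$ on $[0,1]$. Differentiating the same formula and using GHS gives, on $[0,1]$,
\[
0\le\Psi'(x)\le\sum_{w\in W'}\Cov_{B'}(Y,X_w)\le\lambda\sum_{w\in W'}(1+m_w(B'))\le b,
\]
for a number $b=(1+O(\sqrt\theta))\theta k$. Thus $b-\Psi'$ takes values in $[0,b]$, and its integral over $[0,1]$ is $O(\sqrt\theta\,b)$.

By Lee--Yang, $\Psi$ is analytic for $\operatorname{Re}x>0$. For such $x$, the ratio $\psi_v=\E_A[X_v\Pi_x]/\E_A[\Pi_x]$ satisfies $1+x'\psi_v\ne0$ whenever $\operatorname{Re}x'>0$, again by Lee--Yang. This forces $\operatorname{Re}\psi_v\ge0$, and hence $\operatorname{Re}\Psi\ge0$. Carath\'eodory's coefficient bound for functions of nonnegative real part, on the disc of radius $1/2$ around $x\in[1/2,1]$, gives $|\Psi''(x)|\le16\Psi(x)=O(b)$.

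So $b-\Psi'$ is $O(b)$-Lipschitz on $[1/2,1]$. If it takes the value $\gamma b$ there, its integral is $\Omega(\gamma^2b)$, and thus $\gamma=O(\theta^{1/4})$. We conclude that
\[
f(1,y)-f(1-y,y)\ge\Psi(1)-\Psi(1-y)\ge(1-O(\theta^{1/4}))\,yb.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
Take $y=\theta^2$, so that $\mathsf H(y)=O(y\log(1/\theta))$. Submodularity and Lemmas \ref{lem:clean}, \ref{lem:concave} and \ref{lem:smooth} give
\[
\sum_{o\in O'}\partial_oF(B\cup W)\ge\frac{f(1,y)-f(1,0)}y\ge f(0,1)-f(1,0)+\theta k-O\big(\theta^{5/4}\log(1/\theta)\,k\big).
\]
Tightness gives $f(0,1)\ge(1-\theta^{3/2})|O'|$. By (i) and (ii), $f(1,0)=F(B\cup W)\le\theta k+2\theta^3k$. Dividing by $|O'|\ge k/2$ completes the proof.
\end{proof}

\section{Hardness Result}\label{sec:hard}

We reduce from maximum independent set. Subdividing edges makes the effective coupling as small as we wish, so one reduction works at all temperatures.

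\begin{theorem}[\cite{AK00}]\label{thm:mis}
There is $\gamma>0$ such that it is $\mathsf{NP}$-hard to approximate maximum independent set on cubic graphs within the factor $1-\gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $H$ be a cubic graph with vertex set $V_0$ of size $N$. Replace each edge by a path with $\ell$ edges of coupling $\beta$. Give weight $1$ to $V_0$ and weight $0$ to the new vertices. Put $b=\tanh\beta$ and $t=b^\ell$, where $\ell$ is a large constant depending on $\beta$. The marginal on $V_0$ is the Ising model on $H$ with coupling $\operatorname{arctanh}t$.

Let $S\subseteq V_0$ and $v\in V_0\setminus S$. Conditioning on the neighbors of $v$ in $H$ gives $m_v(S)=t\sum_{w\sim v}m_w(S)+O(t^3)$. In particular $m_v(S)=O(t)$. Substituting this back gives $m_v(S)=t\,|\{w\in S:w\sim v\}|+O(t^2)$. If $e(S)$ is the number of edges of $H$ inside $S$, then
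\begin{equation}\label{eq:expand}
M(S)=(1+3t)|S|-2t\,e(S)+O(t^2N).
\end{equation}

The new vertices do not help. By Fisher's bound \cite{Fis67}, $\tau_{uv}$ is at most the sum of $b^{|P|}$ over the self-avoiding paths $P$ from $u$ to $v$. So every new vertex $u$ has $M(u)\le(b+t/b)/(1-2t)$, which tends to $b<1$ as $\ell\to\infty$. On the other hand, adding a further vertex of $V_0$ to a subset of $V_0$ gains at least $1-O(t)$. For large $\ell$ and $k\le N$, submodularity therefore lets us turn any solution into a $k$-subset of $V_0$ that is at least as good: remove the new vertices and fill up arbitrarily from $V_0$.

Suppose we have a $(1-t^2)$-approximation algorithm. Run it for every $k\le N$ and convert the outputs as above. Consider the run where $k$ is the independence number of $H$, so that $k\ge N/4$. By \eqref{eq:expand}, the resulting set $S$ has $e(S)=O(tk)$. Deleting one endpoint of each edge inside $S$ leaves an independent set of size $(1-O(t))k$, which exceeds $(1-\gamma)k$ when $\ell$ is large. By Theorem \ref{thm:mis} we get $\mathsf{NP}\subseteq\mathsf{BPP}$, and hence $\mathsf{RP}=\mathsf{NP}$.
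\end{proof}

\begin{thebibliography}{CGKLL19}
\small

\bibitem[AK00]{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.} 237, 2000.

\bibitem[BKL12]{BKL12} A.~Badanidiyuru, R.~Kleinberg, and H.~Lee. Approximating low-dimensional coverage problems. In \emph{SoCG}, 2012.

\bibitem[BKM19]{BKM19} G.~Bresler, F.~Koehler, and A.~Moitra. Learning restricted Boltzmann machines via influence maximization. In \emph{STOC}, 2019.

\bibitem[Bod06]{Bod06} T.~Bodineau. Translation invariant Gibbs states for the Ising model. \emph{Probab. Theory Related Fields} 135, 2006.

\bibitem[CGKLL19]{CGKLL19} V.~Cohen-Addad, A.~Gupta, A.~Kumar, E.~Lee, and J.~Li. Tight FPT approximations for $k$-median and $k$-means. In \emph{ICALP}, 2019.

\bibitem[Cha23]{Cha23} S.~Chatterjee. Features of a spin glass in the random field Ising model. arXiv:2307.07634, 2023.

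\bibitem[CM23]{CM23} Z.~Chen and E.~Mossel. Influence maximization in Ising models. arXiv:2309.05206, 2023.

\bibitem[CMMS23]{CMMS23} B.~Chin, A.~Moitra, E.~Mossel, and C.~Sandon. The power of an adversary in Glauber dynamics. arXiv:2302.10841, 2023.

\bibitem[DSS23]{DSS23} J.~Ding, J.~Song, and R.~Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186, 2023.

\bibitem[EM75]{EM75} R.~S. Ellis and J.~L. Monroe. A simple proof of the GHS and further inequalities. \emph{Comm. Math. Phys.} 41, 1975.

\bibitem[Fei98]{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.

\bibitem[Fis67]{Fis67} M.~E. Fisher. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. \emph{Phys. Rev.} 162, 1967.

\bibitem[FV17]{FV17} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}, Chapter 3. Cambridge University Press, 2017.

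\bibitem[GHS70]{GHS70} R.~B. Griffiths, C.~A. Hurst, and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11, 1970.

\bibitem[Gin70]{Gin70} J.~Ginibre. General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} 16, 1970.

\bibitem[JS93]{JS93} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22, 1993.

\bibitem[KKT03]{KKT03} D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.

\bibitem[KL14]{KL14} S.~Khanna and B.~Lucier. Influence maximization in undirected networks. In \emph{SODA}, 2014.

\bibitem[KN24]{KN24} G.~Kozma and S.~Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv preprint, 2024.

\bibitem[KSSU26]{KSSU26} M.~Kundu, S.~Saha, S.~Saurabh, and A.~Upasana. Fixed budget vs.\ covering target: the partial set cover boundary for bounded VC-dimension. arXiv:2608.03801, 2026.

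\bibitem[Leb74]{Leb74} J.~L. Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.} 35, 1974.

\bibitem[LY52]{LY52} T.~D. Lee and C.~N. Yang. Statistical theory of equations of state and phase transitions. II. \emph{Phys. Rev.} 87, 1952.

\bibitem[MR10]{MR10} E.~Mossel and S.~Roch. Submodularity of influence in social networks: from local to global. \emph{SIAM J. Comput.} 39, 2010.

\bibitem[Rao20]{Rao20} A.~Raoufi. Translation-invariant Gibbs states of the Ising model: general setting. \emph{Ann. Probab.} 48, 2020.

\bibitem[RW99]{RW99} D.~Randall and D.~Wilson. Sampling spin configurations of an Ising system. In \emph{SODA}, 1999.

\bibitem[STY20]{STY20} G.~Schoenebeck, B.~Tao, and F.-Y. Yu. Limitations of greed: influence maximization in undirected networks re-visited. In \emph{AAMAS}, 2020.

\end{thebibliography}

\end{document}
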